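\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Commuting Toeplitz operators and confocal ovals]
{Commuting Toeplitz operators on a single weighted Bergman space and confocal ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sufficiently rich family of Toeplitz operators that commute on all weighted Bergman spaces $A^2_\alpha$ of the disc is known to come from a one-parameter group of automorphisms. We show that this fails on each single space $A^2_\alpha$, $\alpha>-1$. The counterexamples are built from weights on confocal ovals that share an orthogonal basis of Lam\'e functions, and they degenerate to the Gegenbauer weights on confocal ellipses. If the family contains all functions that are constant on the leaves of a band of curves, rigidity returns, and one weight suffices if and only if $\alpha\neq0$. For $\alpha=0$ and closed leaves the only exceptions are conformal images of confocal ellipses.
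\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Commuting Toeplitz operators are much more plentiful on the Bergman space than on the Hardy space. On the latter, two of them commute only if both symbols are analytic, both are co-analytic, or a nontrivial linear combination of the two is constant \cite{BH}. The same holds on the Bergman space of the disc for harmonic symbols \cite{AC}, but there all operators with radial symbols commute as well, cf.\ \cite{CR}. Vasilevski \cite{V03} found the geometric reason. The symbols that are constant on the orbits of any one-parameter group of automorphisms, the cycles of a pencil, generate a commutative $C^*$-algebra. This remains true on each weighted space $A^2_\alpha$, and it has been extended to the ball \cite{QV} and to bounded symmetric domains \cite{DOQ}. We refer to the monograph \cite{V08} for an account.

The converse is a theorem of Grudsky, Quiroga-Barranco and Vasilevski \cite{GQV}. They consider a self-adjoint linear space of smooth symbols whose jets of order up to three are sufficiently rich. If its Toeplitz operators commute on \emph{every} $A^2_\alpha$, then the symbols are constant on the cycles of a pencil. The proof expands the commutator as $\alpha\to\infty$, so it gives no information on any particular space, not even the unweighted one. In this paper we ask whether commutativity on one space already forces a pencil. To our knowledge this has remained open for every $\alpha$.

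Our starting point is a result of Akemann, Nagao, Parra and Vernizzi \cite{ANPV}: Gegenbauer polynomials are orthogonal on the interior of an ellipse, the weight being a power of the defining quadratic. The polynomials depend on the ellipse only through its foci. A whole confocal family of weights therefore has one orthogonal basis, and quotients of these weights are symbols of commuting Toeplitz operators. For exponent zero this is the classical double orthogonality of Chebyshev polynomials, see \cite{Henrici,GPS}. A conformal map carries that case to the unweighted disc, although we have not seen it brought to bear on the classification. For other exponents a conformal map does not produce the standard weights.

We obtain the following results. For every $\alpha>-1$ we embed the standard weight of the disc into a confocal family of weights on quartic ovals, with a common orthogonal basis. This gives an infinite-dimensional self-adjoint space of smooth symbols that commute on $A^2_\alpha$ and belong to no pencil. For $\alpha\ne0$ they are not even functionally dependent. The answer to our question is thus negative for every weight.

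We then determine what survives if the symbols include all functions on the leaves of a foliation, which may occupy an arbitrarily thin band. For each single $\alpha\neq0$ a pencil is forced. For $\alpha=0$ it is not, and we find all exceptions with closed leaves. For $\alpha=0$ and open leaves we prove that the leaves are level curves of a harmonic function, but we do not determine which such functions occur.

Some of our tools have a long history. Kernels annihilated by the difference of two Lam\'e or Heun operators go back to Whittaker, see \cite{Erdelyi}, and diagonalising an integral operator by a commuting differential operator is the method of \cite{SP}. Our rigidity proof is an elementary, localised substitute for the symbol calculus of \cite{BG}. The closest relative of our result for $\alpha=0$ is Szeg\H{o}'s list \cite{Szego} of the polynomials that are orthogonal on all level curves of a conformal map. There the level curves and the polynomial form of the basis are assumed, whereas we have to derive both.

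The article is organised as follows. Section \ref{sec:setting} fixes the notation. The new commuting families are constructed in Section \ref{sec:ovals}. Section \ref{sec:rigid} proves rigidity for $\alpha\ne0$, and Section \ref{sec:zero} treats the unweighted space. An inequality for commuting operators is deferred to Appendix \ref{app:ineq}, and the computation of two commutants to Appendix \ref{app:comm}.

\section{Weighted Bergman space, pencils and bands}\label{sec:setting}

Let $\D$ be the unit disc, $\dd^2z$ the Lebesgue measure, and
\[
\omega(z)=(1-|z|^2)^\alpha,\qquad \alpha>-1 .
\]
The space $A^2_\alpha$ consists of the holomorphic functions in $L^2(\D,\omega\,\dd^2z)$. For a symbol $a$ that is bounded, or integrable with compact support, the Toeplitz operator $T_a$ is defined by
\begin{equation}\label{toeplitz}
\langle T_aF,G\rangle=\int_\D a\,F\,\overline G\,\omega\,\dd^2z,\qquad F,G\in A^2_\alpha .
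\end{equation}
It is bounded, and it vanishes only if $a=0$ almost everywhere. We say that symbols \emph{commute on} $A^2_\alpha$ if their Toeplitz operators do. By a \emph{pencil} we mean the family of orbits of a one-parameter group of automorphisms of $\D$, and the orbits are called its \emph{cycles}.

\begin{defn}\label{def:band}
A \emph{band} is an open set $B\subset\D$ together with a smooth function $\vp$ without critical points that maps $B$ onto an open interval $I$, such that
\begin{itemize}
\item[(i)] each \emph{leaf} $\gamma_t=\vp^{-1}(t)$ is connected,
\item[(ii)] $\vp^{-1}(J)$ is closed in $\D$ for every compact $J\subset I$,
\item[(iii)] $\overline B$ does not contain the whole unit circle.
\end{itemize}
The \emph{symbols of the band} are the functions $a\circ\vp$ with $a\in C_c^\infty(I)$, extended by zero to $\D$.
\end{defn}

The set $B$ is connected, and a leaf is either a closed curve or an open curve that leaves every compact subset of $\D$. The cycles of a pencil that cross a short transversal arc form a band.

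Finally we recall the orthogonality relation \cite[Lemma 3.2]{ANPV}. If $E$ is an ellipse with foci $\pm1$ and semi-axes $s_1>s_2$, and $\beta>-1$, then
\begin{equation}\label{gegenbauer}
\int_E C_m^{(1+\beta)}(\zeta)\,\overline{C_n^{(1+\beta)}(\zeta)}
\Big(1-\frac{(\Re\zeta)^2}{s_1^2}-\frac{(\Im\zeta)^2}{s_2^2}\Big)^{\beta}\dd^2\zeta=0,\qquad m\neq n .
\end{equation}

\section{Orthogonality of Lam\'e functions on confocal ovals}\label{sec:ovals}

Fix $\lambda>1$. For $q\geq0$ we put $r=r(q)=\sqrt{1+2\lambda q+q^2}$ and
\begin{equation}\label{Qdef}
Q_q(z,v)=1+z^2v^2+q(z^2+v^2)-2rzv,\qquad \Pi(z)=2\lambda z^2-1-z^4 .
\end{equation}
The weights that replace those of \eqref{gegenbauer} are
\begin{equation}\label{Wdef}
W_q(z)=Q_q(z,\bar z)^{\alpha/2}\quad\text{on}\quad \Omega_q=\{z\in\D:Q_q(z,\bar z)>0\},
\end{equation}
and $W_q=0$ elsewhere. Note that $\Omega_0=\D$ and $W_0=\omega$.

For $q>0$ we have $r>1+q$. On the ray $\arg z=\vartheta$ the boundary of $\Omega_q$ is given by the smaller root of
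\begin{equation}\label{oval}
|z|^4-2(r-q\cos2\vartheta)|z|^2+1=0 ,
\end{equation}
and this root is simple. Hence $\partial\Omega_q$ is a smooth oval in $\D$. Since $r'=(q+\lambda)/r>1$, we also have
\begin{equation}\label{monotone}
\partial_qQ_q(z,\bar z)=2\Re z^2-2r'|z|^2<0\qquad\text{for }z\neq0 .
\end{equation}
The ovals thus shrink as $q$ grows. From $r=q+\lambda+o(1)$ one sees that they fill $\D$, apart from the segment joining the two zeros of $\Pi$ in $\D$. These zeros are their common foci. For $f\in C_c^\infty(0,\infty)$ we define
\begin{equation}\label{af}
a_f(z)=\frac1{\omega(z)}\int_0^\infty f(q)\,W_q(z)\,\dd q .
\end{equation}

\begin{thm}\label{thm:ovals}
For every $\alpha>-1$ the functions $a_f$ belong to $C_c^\infty(\D)$, and all operators $T_{a_f}$ are diagonal in one orthonormal basis of $A^2_\alpha$. In particular they generate a commutative $C^*$-algebra. Moreover:
\begin{itemize}
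\item[(i)] If $f\geq0$ and $f\not\equiv0$, then $a_f$ is not constant on the cycles of any pencil.
\item[(ii)] At each point off the focal segment, and for each $l\ge0$, the $l$-jets of the $a_f$ span a space of dimension at least $l+1$.
\item[(iii)] If $\alpha\neq0$, there are real $f,g$ with $\dd a_f\wedge\dd a_g\not\equiv0$.
\end{itemize}
\end{thm}

The basis will consist of eigenfunctions of the Lam\'e operator
\begin{equation}\label{Ldef}
L=\Pi\,\partial_z^2+\frac{\alpha+3}{2}\,\Pi'\,\partial_z+\frac{(\alpha+2)(\alpha+3)}{12}\,\Pi'' ,
\end{equation}
which does not depend on $q$. The orthogonality rests on the following lemma. The rest of the proof is given at the end of this section.

\begin{lem}\label{lem:sym}
For $\alpha>-1$, $q\geq0$ and all polynomials $F,G$,
\begin{equation}\label{sym}
\int (LF)\,\overline G\,W_q\,\dd^2z=\int F\,\overline{LG}\,W_q\,\dd^2z .
\end{equation}
\end{lem}

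\begin{proof}
Write $\overline{LG}=L_{\bar z}\overline G$, where $L_{\bar z}$ is \eqref{Ldef} with $z$ replaced by $\bar z$. Then both sides are holomorphic in $\alpha$ for $\Re\alpha>-1$, so it is enough to treat real $\alpha>4$. In that range $W_q$ is $C^2$ on the plane and we can integrate by parts. The transpose of $L$ is
\[
L^t=\Pi\,\partial_z^2+\frac{1-\alpha}{2}\,\Pi'\,\partial_z+\frac{\alpha(\alpha-1)}{12}\,\Pi'' .
\]
Let $Q=Q_q(z,v)$ and $\beta=\alpha/2$. As $Q$ is symmetric in $z$ and $v$, it suffices to show that $L^tQ^\beta$ is symmetric too.

The discriminant of $Q$ with respect to $z$ is
\[
Q_z^2-2QQ_{zz}=4\big(r^2v^2-(v^2+q)(1+qv^2)\big)=4q\,\Pi(v).
\]
Using this to eliminate $Q_z^2$, we obtain
\[
L^tQ^\beta=4q\beta(\beta-1)\,\Pi(z)\Pi(v)\,Q^{\beta-2}+\beta(2\beta-1)\,S\,Q^{\beta-1},
\]
where
\begin{align*}
S&=\Pi Q_{zz}-\tfrac12\Pi'Q_z+\tfrac16\Pi''Q\\
&=\Big(\frac{2\lambda}3-2q\Big)(1+z^2v^2)+\Big(\frac{2\lambda q}3-2\Big)(z^2+v^2)+\frac{8\lambda r}{3}\,zv .
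\end{align*}
Both terms are symmetric.
\end{proof}

\begin{rem}
The setting of \eqref{gegenbauer} is the limit of small foci. Put $z=\zeta/\sqrt{2\lambda}$ and $q=s\lambda$, and let $\lambda\to\infty$. Then
\[
Q_q(z,\bar z)\to1-\big(\sqrt{s^2+2s}-s\big)(\Re\zeta)^2-\big(\sqrt{s^2+2s}+s\big)(\Im\zeta)^2 ,
\]
which defines an ellipse with foci $\pm1$. Up to an additive constant, $L/(2\lambda)$ tends to $(\zeta^2-1)\partial_\zeta^2+(\alpha+3)\zeta\partial_\zeta$, with eigenfunctions $C_n^{(1+\alpha/2)}$. What is gained at finite $\lambda$ is the member $q=0$ of the family. There the quartic is the square $(1-|z|^2)^2$, and the weight is the standard one.
\end{rem}

\begin{rem}\label{rem:zero}
For $\alpha=0$, let $\vp(z)$ be the value of $q$ for which $z\in\partial\Omega_q$. Then $a_f(z)=\int_0^{\vp(z)}f(q)\,\dd q$. In this case the $a_f$ include all symbols of the bands formed by the ovals.
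\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:ovals}]
From \eqref{Ldef} we find
\[
Lz^n=-n(n-1)z^{n-2}+d_nz^n-(n+\alpha+2)(n+\alpha+3)z^{n+2},
\]
with $d_n=2\lambda n(n+\alpha+2)+\lambda(\alpha+2)(\alpha+3)/3$. By Lemma \ref{lem:sym} with $q=0$, the operator $L$ is symmetric on the polynomials in $A^2_\alpha$. In the basis of normalised monomials it is the direct sum of two Jacobi matrices, acting on even and on odd functions. Their off-diagonal entries are nonzero and asymptotic to $-n^2$, while $d_n\sim2\lambda n^2$. The off-diagonal part therefore has relative bound at most $1/\lambda<1$ with respect to the diagonal part. By the Kato--Rellich theorem $L$ is essentially self-adjoint, and its closure $\overline L$ has compact resolvent. On each of the two subspaces its eigenvalues are simple, as for any Jacobi matrix with nonzero off-diagonal entries. We choose an orthonormal basis of even and odd eigenfunctions.

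Let $q>0$ and $T=T_{W_q/\omega}$. Lemma \ref{lem:sym} says that $\langle TLF,G\rangle=\langle TF,LG\rangle$ for polynomials. Hence $TF$ lies in the domain of $L^*=\overline L$, and $\overline LTF=TLF$. By closure this extends to the domain of $\overline L$. Since $W_q$ is even, $T$ also preserves parity. So $T$ is diagonal in our basis, and by integration over $q$ so is $T_{a_f}$.

The support of $a_f$ is compact. Near a zero of $Q_q(z,\bar z)$, inequality \eqref{monotone} allows us to use $Q_q$ in place of $q$ as the variable of integration in \eqref{af}. This shows that $a_f$ is smooth.

(i) The support of $a_f$ is $\overline{\Omega_{q_0}}$ with $q_0=\min\operatorname{supp}f$. If $a_f$ were invariant under a one-parameter group, $\partial\Omega_{q_0}$ would be a circle. By symmetry its centre would be the origin, contradicting \eqref{oval}.

(ii) Let $z\in\partial\Omega_{q_0}$. Regard the $j$-th radial derivative of $W_q$ at $z$ as a distribution in $q$. Its leading singularity at $q_0$ is a nonzero multiple of the $j$-th derivative of $(q_0-q)_+^{\alpha/2}$, which is homogeneous of degree $\alpha/2-j$. These distributions are thus linearly independent. Consequently the radial derivatives of $\omega a_f$ at $z$ of orders $0,\dots,l$ can be prescribed arbitrarily.

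(iii) Near the origin
\[
a_f(z)=\int f\,\dd q+\alpha\,\Re z^2\int qf\,\dd q-\alpha|z|^2\int(r-1)f\,\dd q+O(|z|^4).
\]
The functions $q$ and $r-1$ are linearly independent. So we can choose $f$ and $g$ such that the quadratic terms of $a_f$ and $a_g$ are $\Re z^2$ and $|z|^2$, whose Jacobian is not identically zero.
\end{proof}

\section{Rigidity of commuting bands for one weight}\label{sec:rigid}

For $\alpha\neq0$, Theorem \ref{thm:ovals} provides a linear space of symbols that does not come from a foliation. We now show that this is unavoidable.

\begin{thm}\label{thm:rigid}
Let $\alpha>-1$, $\alpha\neq0$. Let $\mathcal A$ be a set of bounded symbols that commute on $A^2_\alpha$, and suppose that $\mathcal A$ contains the symbols of some band. Then there is a pencil on whose cycles every member of $\mathcal A$ is constant, up to a null set.
\end{thm}

Since the weight is fixed, the large parameter of \cite{GQV} is not available. We use instead the frequency of a wave packet that is concentrated at one point of a leaf. The outcome holds for $\alpha=0$ as well.

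\begin{lem}\label{lem:local}
Let $\alpha>-1$, and suppose that the symbols of a band $(B,\vp)$ commute on $A^2_\alpha$. After a smooth reparametrisation of $I$ the function $\vp$ is harmonic, and then $(\log\omega)_{z\bar z}/|\vp_z|^2$ is constant on each leaf.
\end{lem}

\begin{proof}
\emph{Step 1: two differential operators on a leaf.}
For smooth $f$ on $B$ put
\[
Df=-\frac1\omega\,\partial_z\Big(\frac{\omega f}{\vp_z}\Big)=-\frac{f_z}{\vp_z}-bf,
\qquad b=\frac1\omega\,\partial_z\Big(\frac\omega{\vp_z}\Big).
\]
If $f$ has compact support in $B$ and $G$ is holomorphic near that support, integration by parts gives
\begin{equation}\label{parts}
\int a^{(j)}(\vp)\,f\,\overline G\,\omega\,\dd^2z=\int a(\vp)\,(D^jf)\,\overline G\,\omega\,\dd^2z,\qquad j=1,2 .
\end{equation}
The vector field $X=\partial_z-(\vp_z/\vp_{\bar z})\partial_{\bar z}$ is tangent to the leaves. It is the derivative $\dd/\dd z$ along them, and $XF=F'$ for holomorphic $F$. With $\cD_1=-\vp_z^{-1}X-b$ we have $D=\cD_1-\vp_{\bar z}^{-1}\partial_{\bar z}$. For holomorphic $F$ it follows that
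\[
DF=\cD_1F,\qquad \partial_{\bar z}DF=\frac{\vp_{z\bar z}}{\vp_z^2}F'-b_{\bar z}F .
\]
Hence $D^2F=\cD_2F$, where
\begin{equation}\label{D2}
\cD_2=\cD_1^2+\theta\,\cD_1+\eta,\qquad
\theta=\frac{\vp_{z\bar z}}{|\vp_z|^2},\qquad \eta=\theta b+\frac{b_{\bar z}}{\vp_{\bar z}} .
\end{equation}
Both $\cD_1$ and $\cD_2$ are ordinary differential operators on each leaf, and
\begin{equation}\label{comm}
[\cD_1,\cD_2]=-\vp_z^{-1}\big((X\theta)\,\cD_1+X\eta\big).
\end{equation}
We claim that this commutator vanishes. Suppose that it does not vanish on some leaf, which we label $\gamma_0$. Let $m\in\{0,1\}$ be its order on $\gamma_0$, and choose $p\in\gamma_0$ at which the coefficient $e$ of $X^m$ is nonzero. Below, $c$ and $C$ denote positive constants that do not depend on the large integer $N$.

\emph{Step 2: a wave packet.}
By Definition \ref{def:band}(iii) there is an open disc $\Delta$, centred on the unit circle, that misses $\overline B$. Let $Y$ be the component of $\D\setminus\gamma_0$ containing $\Delta\cap\D$. As $\gamma_0$ is connected, all of it lies in $\partial Y$. So $Y$ contains a small disc, of radius $2\varrho$ say, that is tangent to $\gamma_0$ at $p$. Let $z_0$ be the midpoint between its centre and $p$. We put
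\[
\Phi(z)=\frac{p-z_0}{z-z_0},\qquad F=\Phi^N,\qquad \delta=N^{-10},\qquad B_\delta=\vp^{-1}[-\delta,\delta].
\]
On $\gamma_0$ we have $|\Phi|^{-2}\geq1+|z-p|^2/(2\varrho^2)$. Near $p$, each point of $B_\delta$ is within $C\delta$ of $\gamma_0$. Away from $p$ we have $|\Phi|\leq1-c$ on $B_\delta$ for large $N$, because the relatively closed sets $B_\delta$ decrease to $\gamma_0$. Therefore
\begin{equation}\label{gauss}
|F(z)|\leq Ce^{-cN|z-p|^2}\qquad\text{on }B_\delta .
\end{equation}
By tangency, $|F|\geq c$ at the points of $B_\delta$ with $|z-p|\le N^{-1/2}$.

A path in $Y$ from $z_0$ to $\Delta$ misses $B_\delta$ for large $N$. Hence $z_0$ lies in the unbounded component of the complement of $\overline{B_\delta}$. By Runge's theorem, every rational function whose only finite pole is $z_0$ is a uniform limit of polynomials on $\overline{B_\delta}$.

Let $\kappa$ be the fourth power of a smooth nonnegative function supported in $[-1,1]$ and positive at $0$. Put $a(t)=\kappa(t/\delta)$, so that $|a'|+|a''|\leq C\delta^{-2}\sqrt a$. We write
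\[
[H,G]_j=\int a^{(j)}(\vp)\,H\,\overline G\,\omega\,\dd^2z\quad(j=0,1,2),\qquad \|G\|_0^2=[G,G]_0 .
\]
These Hermitian forms belong to three commuting Toeplitz operators. From the two bounds on $|F|$ we get, for each fixed $k\geq0$,
\begin{equation}\label{moments}
\|F\|_0^2\geq c\,\delta N^{-1/2},\qquad
\int a(\vp)|z-p|^k|F|^2\omega\,\dd^2z\leq CN^{-k/2}\|F\|_0^2 .
\end{equation}

\emph{Step 3: the commutator on the wave packet.}
Write $\cD_j=\sum_kc_{jk}X^k$, and define
\[
L_j=\sum_k\tilde c_{jk}(z)\,\partial_z^k,\qquad
\tilde c_{jk}(z)=\sum_{i<20}\frac{X^ic_{jk}(p)}{i!}(z-p)^i .
\]
In a small neighbourhood $U$ of $p$ we have $|c_{jk}-\tilde c_{jk}|\leq C(|z-p|^{20}+\delta)$ on $B_\delta$. Let $H$ be one of the functions $F$, $F_1=L_1F$, $F_2=L_2F$. Then $|H^{(k)}|\leq CN^{2+k}|F|$ on $B_\delta$, and \eqref{gauss} gives
\[
|D^jH-L_jH|\leq CN^{-6}\qquad\text{on }B_\delta\cap U .
\]
Take $\chi\in C_c^\infty(U)$ equal to $1$ near $p$, split $H=\chi H+(1-\chi)H$, and apply \eqref{parts} to $\chi H$. Where $\chi$ is not locally equal to $1$, the function $H$ and its derivatives are $O(e^{-cN})$ on $B_\delta$. The Cauchy--Schwarz inequality and $\int_Ua(\vp)\omega\,\dd^2z\le C\delta$ now yield
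\begin{align}
\big|[H,G]_j-[L_jH,G]_0\big|&\leq C\big(\delta^{1/2}N^{-6}+\delta^{-2}e^{-cN}\big)\|G\|_0\nonumber\\
&\leq CN^{-5}\|F\|_0\|G\|_0\label{approx}
\end{align}
for $j=1,2$. This holds for all $G\in A^2_\alpha$, and also for $G=F,F_1,F_2$.

We apply Lemma \ref{lem:ineq} of Appendix \ref{app:ineq} to polynomials that approximate $F,F_1,F_2$ uniformly on $\overline{B_\delta}$, and pass to the limit at fixed $N$. As $\|F_j\|_0\leq CN^2\|F\|_0$, the result is
\begin{equation}\label{imag}
\Im[F_1,F_2]_0=O(N^{-3})\,\|F\|_0^2 .
\end{equation}
Let $\approx$ denote equality up to an error of this size. Using \eqref{approx} twice,
\[
[L_1L_2F,F]_0\approx[F_2,F]_1=\overline{[F,F_2]_1}\approx\overline{[F_1,F_2]_0}.
\]
In the same way $[L_2L_1F,F]_0\approx[F_1,F_2]_0$. By \eqref{imag},
\begin{equation}\label{small}
\big[(L_1L_2-L_2L_1)F,F\big]_0=O(N^{-3})\,\|F\|_0^2 .
\end{equation}

On the other hand, $L_1L_2-L_2L_1$ has order at most two. Along $\gamma_0$ its polynomial coefficients agree with those of \eqref{comm} up to $O(|z-p|^{18})$. So the coefficients of order greater than $m$ are $O(|z-p|^{18})$, and the coefficient of order $m$ is $e(p)+O(|z-p|)$. By \eqref{moments} the left-hand side of \eqref{small} equals
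\[
N^m\big(e(p)\Phi'(p)^m+o(1)\big)\|F\|_0^2 .
\]
This contradiction proves the claim.

\emph{Step 4: conclusion.}
By \eqref{comm}, both $\theta$ and $\eta$ are constant on the leaves. Thus $\theta$ is a smooth function on $I$. If $h''+\theta h'=0$ and $h'>0$, then $h\circ\vp$ is harmonic, and it defines a band with the same leaves and symbols. So we may assume that $\vp$ is harmonic and apply Steps 1--3 once more. Now $\theta=0$ and $\vp_z$ is holomorphic, and \eqref{D2} gives $\eta=(\log\omega)_{z\bar z}/|\vp_z|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Take $\vp$ harmonic. The holomorphic vector field $V=i/\vp_z$ has no zeros in $B$, and its flow preserves $\vp$. We have
\[
(\log\omega)_{z\bar z}=-\frac{\alpha}{(1-|z|^2)^{2}} .
\]
Since $\alpha\neq0$, Lemma \ref{lem:local} says that the hyperbolic length $|V|/(1-|z|^2)$ is constant along the flow. The local flow maps $g$ satisfy $g'V=V\circ g$, and so
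\[
\frac{|g'(z)|}{1-|g(z)|^2}=\frac1{1-|z|^2}.
\]
They are therefore restrictions of automorphisms of $\D$. By the identity theorem, $V$ is the restriction to $B$ of the generator of a one-parameter group. The leaves are connected and closed in $\D$, so each is a complete cycle of the corresponding pencil. Proposition \ref{prop:comm}(i) of Appendix \ref{app:comm} extends the conclusion to all of $\mathcal A$.
\end{proof}

\begin{rem}
The form of $\omega$ played no role in Lemma \ref{lem:local}. For closed leaves the same proof applies to the Fock space, with $\omega=e^{-|z|^2}$ on $\mathbb C$. Then $|V|$ is constant along the flow, and the leaves are concentric circles.
\end{rem}

\section{The unweighted Bergman space and confocal ellipses}\label{sec:zero}

For $\alpha=0$ the second condition in Lemma \ref{lem:local} is empty, and by Remark \ref{rem:zero} Theorem \ref{thm:rigid} is false. A conformal map $\psi$ of $\D$ onto a domain identifies the two unweighted Bergman spaces by $F\mapsto(F\circ\psi)\psi'$, and it identifies their Toeplitz operators. If the domain is an ellipse, we call the preimages of the smaller ellipses with the same foci a \emph{confocal family} in $\D$.

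\begin{thm}\label{thm:zero}
The bounded symbols that are constant on the curves of a confocal family commute on $A^2_0$. Conversely, let $\mathcal A$ be a set of bounded symbols that commute on $A^2_0$ and include the symbols of a band with a closed leaf. Then, up to null sets, all members of $\mathcal A$ are constant on the cycles of one pencil, or all are constant on the curves of one confocal family.
\end{thm}

\begin{proof}
By \eqref{gegenbauer} with $\beta=0$, the Chebyshev polynomials $U_n=C_n^{(1)}$ are orthogonal on every ellipse with foci $\pm1$. They are also complete on each of them, so they diagonalise all the operators in the first statement.

For the converse we shrink the band to an annulus of closed leaves. By Lemma \ref{lem:local} we may assume that $\vp=\log|w|$, where $w$ maps $B$ conformally onto a circular annulus and $|w|$ increases outwards. Suppose that $H=\sum_{n\in\mathbb Z}c_nw^n$ on $B$ extends holomorphically to the interior of the leaves. Stokes' theorem then gives the area formula
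\begin{equation}\label{area}
\int_{\operatorname{int}\gamma_t}|H'|^2\,\dd^2z=\pi\sum_{n\in\mathbb Z}n|c_n|^2e^{2nt}.
\end{equation}
In particular, \emph{such an $H$ is constant if it contains no positive power of $w$.}

Define $k_n\in A^2_0$ by
\[
\langle F,k_n\rangle=\frac1{2\pi i}\oint_{\gamma_t}w^{-n}F\,\dd z ,
\]
so that $F\,\dd z=\sum_{n\neq0}\langle F,k_n\rangle w^{n-1}\dd w$ on $B$. Let $P_n=\langle\,\cdot\,,k_n\rangle k_n$. Integrating over the angle gives
\[
T_{a\circ\vp}=2\pi\sum_{n\neq0}P_n\int_Ia(t)e^{2nt}\,\dd t .
\]
For each $t\in I$ we have $\|k_n\|\leq C_te^{-nt}$, so $\sum e^{2nt}P_n$ converges absolutely and locally uniformly on $I$. Commutativity therefore implies
\[
\sum_{n,m}e^{2nt+2ms}\,[P_n,P_m]=0,\qquad s,t\in I .
\]
By uniqueness of Laurent coefficients all $P_n$ commute. Hence any two of the vectors $k_n$ are orthogonal or linearly dependent.

We claim that $\{k_n\}_{n\geq1}$ is an orthogonal basis. If $F$ is orthogonal to all of them, its primitive contains no positive power of $w$, and so $F=0$. Next suppose that $k_n=\bar ck_m$, with $n,m\geq1$, $n\neq m$ and $c\in\mathbb C$. Then $w^{-n}-cw^{-m}$ has integral zero against every polynomial on $\gamma_t$. Its Cauchy integral vanishes outside $\gamma_t$, so it extends holomorphically to the interior. As it is not constant, this contradicts \eqref{area}. The claim follows, and each $k_{-m}$ is a multiple of a single $k_n$ with $n\ge1$.

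After normalisation, a primitive of $k_n$ is thus a holomorphic function on $\D$ with the expansion
\[
H_n=w^n+\sum_{m\geq1}g_{nm}w^{-m},
\]
where for each $m$ at most one $g_{nm}$ is nonzero. From $\oint H_n\,\dd H_m=0$ we get Grunsky's symmetry $mg_{nm}=ng_{mn}$. So for each $n$, too, at most one $g_{nm}$ is nonzero. In particular $\psi=H_1=w+gw^{-m}$ for some $g$ and $m$. The function
\[
\psi^2=w^2+2gw^{1-m}+g^2w^{-2m}
\]
is holomorphic on $\D$, and by \eqref{area} it differs from $H_2$ by a constant. Since $H_2$ contains at most one negative power, $g=0$ or $m=1$. In both cases
\[
\psi=w+g/w ,
\]
and \eqref{area} gives $|w|^2>|g|$ on $B$. The function $w^n+(g/w)^n$ is a polynomial $p_n(\psi)$, and using \eqref{area} again we find $H_n=p_n(\psi)$.

The functions $p_n'(\psi)\psi'$ therefore form an orthogonal basis of $A^2_0$. If $\psi(z_1)=\psi(z_2)$, the functional $F\mapsto\int_{z_1}^{z_2}F\,\dd z$ vanishes on this basis. It then vanishes on $F=1$, so $z_1=z_2$. Hence $\psi$ is a conformal map onto a domain $\Omega$, whose Bergman kernel is
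\begin{equation}\label{kernel}
K_\Omega(\zeta,\zeta)=\sum_{n\geq1}\frac{|p_n'(\zeta)|^2}{h_n},\qquad h_n=\int_\Omega|p_n'|^2\,\dd^2\zeta .
\end{equation}
For $\zeta=u+g/u$ with $|u|^2>|g|$ we have
\[
p_n'(\zeta)=n\,\frac{u^n-(g/u)^n}{u-g/u}.
\]
So there is an $R\leq\infty$ such that the series \eqref{kernel} converges locally uniformly in the open ellipse $E_R$ bounded by $|u|=R$, and diverges outside its closure. Consequently $\Omega\subset E_R$. By Koebe's theorem $K_\Omega(\zeta,\zeta)$ tends to infinity at each finite boundary point of $\Omega$. Thus $\Omega=E_R$, and $R<\infty$ by Liouville's theorem.

The leaves $|w|=e^t$ are mapped onto ellipses confocal with $E_R$ if $g\neq0$, and onto concentric circles if $g=0$. Proposition \ref{prop:comm} now gives the statement for all of $\mathcal A$.
\end{proof}

\begin{rem}
It follows that the ovals of Section \ref{sec:ovals} form a confocal family in the present sense. The same curves thus carry a commutative algebra for every $\alpha$, but its symbols are constant on them only for $\alpha=0$.
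\end{rem}

\begin{rem}
Open leaves give at least one further exception for $\alpha=0$. The map $\sigma\mapsto\sigma^2$ identifies the Bergman space of the interior of a parabola with the odd functions in the Bergman space of the strip $|\Re\sigma|<1$. On the strip, symbols that are even functions of $\Re\sigma$ commute and preserve parity. Hence the symbols that are constant on confocal parabolas commute. We have not proved that this completes the list.
\end{rem}

\appendix

\section{An inequality for commuting operators}\label{app:ineq}

\begin{lem}\label{lem:ineq}
Let $T_0,T_1,T_2$ be commuting bounded self-adjoint operators, with $T_0$ positive and injective. Put $\|G\|_0=\|T_0^{1/2}G\|$. If the vectors $F,F_1,F_2$ satisfy
\[
|\langle T_jF-T_0F_j,G\rangle|\leq\varepsilon\|G\|_0\qquad\text{for all $G$ and }j=1,2,
\]
then
\[
|\Im\langle T_0F_1,F_2\rangle|\leq\varepsilon\big(\|F_1\|_0+\|F_2\|_0\big)+\varepsilon^2 .
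\]
\end{lem}

\begin{proof}
By the Riesz representation theorem, $T_jF-T_0F_j=T_0^{1/2}y_j$ with $\|y_j\|\leq\varepsilon$. The vectors $x_j=T_0^{1/2}F_j+y_j$ satisfy $T_0^{1/2}x_j=T_jF$. Let $E_s$ be the spectral projection of $T_0$ for $[s,\infty)$, $s>0$. Then
\[
\langle E_sx_1,x_2\rangle=\langle T_0^{-1}E_sT_2T_1F,F\rangle ,
\]
which is real because the operators commute. Letting $s\to0$, we see that $\langle x_1,x_2\rangle$ is real. Expanding this inner product gives the assertion.
\end{proof}

In Section \ref{sec:rigid} the operator $T_0$ is injective because its symbol is nonnegative, and positive on an open set.

\section{Commutants of pencils and of confocal families}\label{app:comm}

For the whole algebra of a pencil the first statement below is well known, cf.\ \cite{CR,V08}. We need it for a band.

\begin{prop}\label{prop:comm}
Let the bounded symbol $b$ commute on $A^2_\alpha$ with all symbols of a band.
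\begin{itemize}
\item[(i)] If the leaves are cycles of a pencil, then $b$ is constant on the cycles of that pencil, up to a null set.
\item[(ii)] If $\alpha=0$ and the leaves belong to a confocal family, then $b$ is constant on the curves of that family, up to a null set.
\end{itemize}
\end{prop}

\begin{proof}
(i) We use the diagonalisation in \cite{V08}. Choose a holomorphic coordinate $t+ix$ in which the group acts by translations of $x$. Fourier transformation in $x$ identifies $A^2_\alpha$ with $L^2(\Xi)$, where $\Xi$ is $\mathbb Z_+$, $\mathbb R_+$ or $\mathbb R$. The group acts by multiplication operators, and a symbol $a(t)$ acts as multiplication by
\[
c(\xi)\int a(t)e^{2\xi t}\rho(t)\,\dd t ,
\]
with positive continuous functions $c$ and $\rho$. For different $\xi$ the functions $c(\xi)e^{2\xi t}$ differ on every interval. So countably many symbols of the band separate the points of $\Xi$, and they generate $L^\infty(\Xi)$ as a von Neumann algebra. Hence $T_b$ commutes with the group. This means $T_{b\circ g}=T_b$, and so $b\circ g=b$, for all its elements $g$.

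(ii) We pass to the ellipse with foci $\pm1$ and put $\zeta=\cosh\sigma$, where $\sigma=t+ix$, $|t|<t_0$ and $x\in\mathbb R/2\pi\mathbb Z$. Then $U_{n-1}(\zeta)\,\dd\zeta=\sinh n\sigma\,\dd\sigma$. The eigenvalue of a symbol $a(t)$ on $U_{n-1}$ is a positive multiple of $\int a(t)\cosh2nt\,\dd t$. The symbols of the band therefore separate the indices $n$, and $T_b$ is diagonal.

Regard $b$ as an even function of $\sigma$, and let $b_k(t)=\int be^{ikx}\dd x$. The vanishing of $\int b\,\sinh n\sigma\,\sinh m\bar\sigma\,\dd^2\sigma$ for $n\neq m$ reads
\[
\int b_{n-m}(t)\,e^{(n+m)t}\,\dd t=\int b_{n+m}(t)\,e^{(n-m)t}\,\dd t .
\]
Fix $k=n-m\neq0$ and let $m\to\infty$. The right-hand side stays bounded. So the measure $b_k(t)e^{kt}\dd t$ has bounded moments in the variable $s=e^{2t}$. Its Cauchy transform then continues analytically to $|s|>1$, and its density vanishes there. Thus $b_k(t)=0$ for almost all $t>0$ and every $k\ne0$, so $b$ depends only on $|t|$.
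\end{proof}

\end{document}
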